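\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf An Explicit Hautus Test for Stabilizability\\
of Multi-Input Systems with Control-Dependent Noise}
\author{Claude}
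\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We determine exactly how much multiplicative input noise a linear system with several control channels can tolerate. Suppose that channel $j$ has input matrix $B_j$ and carries its own white noise of intensity $\sigma_j$. We prove that the system is mean-square stabilizable if and only if, on every nonzero $A^\top$-invariant subspace $U$, the trace of $A^\top$ is smaller than $\sum_j\dim(B_j^\top U)/(2\sigma_j^2)$. The test involves only eigenvalues and ranks. It is the Hautus test when there is no noise, and it is the Brascamp--Lieb dimension condition when $A$ is a multiple of the identity. It gives formulas for the optimal decay rate and for the subspace of stabilizable initial states, and shows that the stabilizing channel capacities form a polyhedron. In discrete time we obtain, for an arbitrary input matrix, a closed formula for the critical probability of the modified algebraic Riccati equation of control over lossy networks. We also prove a necessary and sufficient version of the test for time-varying systems.

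\medskip
\noindent{\bf Key words.}
Stabilizability, Hautus test, control-dependent noise, fading channels, modified algebraic Riccati equation, invariant subspaces.

\medskip
\noindent{\bf MSC codes.} 93E15, 93D15, 93E20, 15A24.

\section{Introduction}

Let $W_1,\dots,W_r$ be independent real Brownian motions on a complete probability space, and let $\mathbb F$ be the augmented filtration that they generate. We study the controlled stochastic differential equation
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX(t)&=\Big[AX(t)+\sum_{j=1}^rB_ju_j(t)\Big]dt+\sum_{j=1}^r\sigma_jB_ju_j(t)\,dW_j(t),\quad t\ge0,\\
X(0)&=x,
\end{aligned}\right.
\end{equation}
where $A\in\R^{n\times n}$, $B_j\in\R^{n\times m_j}$ and $\sigma_j\ge0$. Each block $u_j$ of the control reaches the plant through its own channel, which multiplies it by $1+\sigma_j\dot W_j$. The number
$$
c_j=\frac1{2\sigma_j^2}\in(0,\infty]
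$$
is called the \emph{capacity} of channel $j$. The system is \emph{stabilizable} if some constant linear feedback makes $\E|X(t)|^2$ decay exponentially.

Control-dependent noise was studied by Kleinman \cite{Kleinman}, Haussmann \cite{Haussmann}, and Willems and Willems \cite{WW}. For a given system, stabilizability can be decided numerically from a Riccati equation or a linear matrix inequality \cite{AZ}. For one scalar input there is an explicit answer: a stabilizable pair $(A,B_1)$ remains stabilizable under the noise exactly when $c_1$ exceeds the sum of the real parts of the unstable eigenvalues. See \cite{XX,NDV}, and see \cite{Elia,BMF} for fading channels in discrete time and for additive Gaussian channels.

For several inputs, explicit answers have been obtained by giving the designer additional freedom. If a total capacity may be divided freely among the channels, the least total is known \cite{XX,XXQ,QGC}. If an encoder and a decoder may mix the channels, there is a majorization condition \cite{CWQ}. When the channels are prescribed, the general criteria known to us require an optimization over matrices or scalings \cite{AZ,QCSF}. A similar gap occurs for the discrete-time system whose control packet arrives with probability $q$. Its critical probability $q_c$, studied in \cite{Katayama,Sinopoli,Schenato}, satisfies
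\begin{equation}\label{oldbounds}
1-\frac1{\max_i|\lambda_i|^2}\le q_c\le1-\frac1{\prod_i|\lambda_i|^2},
\end{equation}
where the $\lambda_i$ are the unstable eigenvalues. The lower bound is attained for an invertible input matrix and the upper bound for one of rank one. In the remaining cases $q_c$ is computed in \cite{Sinopoli,Schenato} by quasi-convex programming, and we know of no earlier formula.

\medskip

Without noise, the answer is the test of Hautus \cite{Hautus}. Writing $B=(B_1,\dots,B_r)$, it says that $(A,B)$ is stabilizable if and only if $B^\top U\ne\{0\}$ for every nonzero $A^\top$-invariant subspace $U$ whose spectrum lies in the closed right half-plane. Sun \cite{Sun} recently found a counterpart for backward-structured stochastic systems, in which the obstruction is a positive semidefinite eigenmatrix of a Lyapunov operator; Zuo \cite{Zuo} treats discrete time. In those systems the whole diffusion is a free control variable. L\"u and Wang \cite{LW} have since classified controllability for general linear It\^o systems. Their results show that \eqref{sys} is never null controllable when all $\sigma_j>0$. Stabilizability then depends on a quantitative balance between instability and noise.

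\medskip

This paper computes that balance. Let $\cI$ be the set of $A^\top$-invariant subspaces of $\R^n$, and put
\begin{equation}\label{delta}
\delta(U)=\tr(A^\top|_U)-\sum_{j=1}^rc_j\dim(B_j^\top U),\qquad U\in\cI,
\end{equation}
with the convention $\infty\cdot0=0$. Our results are the following.

\begin{enumerate}[(i)]
\item Theorem \ref{thm:main}, the main result, states that
$$
\text{system \eqref{sys} is stabilizable}\iff\delta(U)<0\ \text{ for all nonzero }U\in\cI.
$$
No assumption is made on $A$ or on the $B_j$. The optimal exponential rate is $\max_U\delta(U)/\dim U$. In particular, the threshold does not depend on the sizes of the input vectors or on the angles between them and the eigenvectors.

\item Theorem \ref{thm:dec} identifies the initial states that can be stabilized when the whole system cannot. They form the orthogonal complement of the largest maximizer of $\delta$.

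\item For scalar inputs, Corollary \ref{cor:scalar} reduces the test to one linear inequality for each subset of the channels. If the pair formed by $A$ and each single input is controllable, only the total capacity matters, and no allocation is needed.

\item Theorem \ref{thm:disc} replaces the bounds \eqref{oldbounds} by the formula
$$
q_c=1-\min_U\big|\det(A^\top|_U)\big|^{-2/\dim(B^\top U)},
$$
where $U$ runs over the nonzero unstable invariant subspaces.

\item Theorem \ref{thm:tv} extends the equivalence in (i) to time-varying coefficients. Invariant subspaces are replaced by subspaces transported by the adjoint equation.
\end{enumerate}

The proof starts from a positive semidefinite obstruction $H$, as in \cite{Sun}. Such a certificate of infeasibility is familiar from semidefinite duality \cite{BV}; we obtain it by normalizing a divergent Riccati solution. Two observations then remove $H$ from the criterion. Its range is invariant under $A^\top$, and in the metric defined by $H$ each channel contributes an orthogonal projection, whose trace is a rank. Volume estimates such as those we use for necessity are standard in control under communication constraints. In particular, inequalities of the same form as in (iii) describe the data rates needed by multi-sensor systems with coding \cite{MS}. The passage from a degenerate metric to a critical subspace has close analogues in the theory of Brascamp--Lieb inequalities \cite{BCCT} and of quiver representations \cite{King}.

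We do not treat general state-dependent noise, or noise that enters outside the input directions. For several independent channels in discrete time we obtain only two-sided conditions.

\medskip

Section 2 fixes notation and recalls the facts needed from linear-quadratic control. Section 3 proves the test and draws its consequences. Sections 4 and 5 deal with discrete time and with time-varying coefficients.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm and the associated operator norm. For symmetric matrices, $P\ge Q$ and $P>Q$ refer to the semidefinite order, and $|x|_P^2=x^\top Px$. Controls $u=(u_1,\dots,u_r)$ are $\mathbb F$-progressively measurable.

Let $U\in\cI$ have dimension $k\ge1$, and let $Z\in\R^{n\times k}$ have image $U$. Define $\bar A$ and $\bar B_j$ by
\begin{equation}\label{quot}
Z^\top A=\bar AZ^\top,\qquad \bar B_j=Z^\top B_j .
\end{equation}
Then $\bar A$ has the same eigenvalues as $A^\top|_U$, and $\rank\bar B_j=\dim(B_j^\top U)$. The process $Z^\top X$ solves \eqref{sys} with coefficients $\bar A,\bar B_j$. We call this the \emph{quotient system}.

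\begin{definition}
A state $x$ is \emph{stabilizable} if there is a control with
$$
\E\int_0^\infty\big(|X(t)|^2+|u(t)|^2\big)dt<\infty .
$$
System \eqref{sys} is \emph{stabilizable} if there are a matrix $\Theta$ and constants $M,\eta>0$ such that, under $u=\Theta X$,
\begin{equation}\label{decay}
\E|X(t)|^2\le Me^{-2\eta t}|x|^2,\qquad t\ge0,\ x\in\R^n .
\end{equation}
\end{definition}

For $P\ge0$ put
\begin{gather*}
\Theta_j(P)=-(I+\sigma_j^2B_j^\top PB_j)^{-1}B_j^\top P,\qquad \cN_j(P)=-PB_j\Theta_j(P),\\
\cR(P)=PA+A^\top P+I-\sum_j\cN_j(P).
\end{gather*}
Completing the square gives
\begin{equation}\label{Nmax}
x^\top\cN_j(P)x=\max_v\big\{-2x^\top PB_jv-\sigma_j^2|B_jv|_P^2-|v|^2\big\},
\end{equation}
and the maximum is attained at $v=\Theta_j(P)x$. Similarly, if $\sigma>0$ and $\Pi$ is the orthogonal projection onto a subspace $L$, then
\begin{equation}\label{proj}
\min_{w\in L}\big\{2y^\top w+\sigma^2|w|^2\big\}=-\sigma^{-2}|\Pi y|^2 .
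\end{equation}

The next lemma is the standard linear-quadratic theorem; see \cite[Chapter 6, Section 7]{YZ}.

\begin{lemma}\label{lem:LQ}
Allow $A$ and $B_j$ to be continuous functions of time. For each $T>0$, the equation $\dot P+\cR(P)=0$, $P(T)=0$, has a unique positive semidefinite solution on $[0,T]$. Moreover, $x^\top P(t)x$ is the minimum of $\E\int_t^T(|X|^2+|u|^2)ds$ over all controls, subject to $X(t)=x$.
\end{lemma}

For constant coefficients, let $P_T$ be the value of this solution at time $0$. Then $P_T$ is nondecreasing in $T$, $P_0=0$, and
\begin{equation}\label{mono}
\frac{d}{dT}P_T=\cR(P_T)\ge0 .
\end{equation}
The following consequence is well known, and we include its short proof.

\begin{lemma}\label{lem:equiv}
These conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item System \eqref{sys} is stabilizable.
\item Every $x\in\R^n$ is stabilizable.
\item The family $(P_T)_{T\ge0}$ is bounded.
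\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma \ref{lem:LQ}. Under (iii), $P_T$ increases to a limit $P$, and $\cR(P)=0$ by \eqref{mono}. Since $\cR(0)=I$, we have $P>0$. With $u_j=\Theta_j(P)X$, It\^o's formula gives
$$
\frac d{dt}\E|X|_P^2=-\E\big(|X|^2+|u|^2\big)\le-|P|^{-1}\E|X|_P^2 ,
$$
and \eqref{decay} follows.
\end{proof}

Our last lemma limits the rate at which one channel can reduce the volume of a covariance matrix.

\begin{lemma}\label{lem:trace}
Let $Y$ and $v$ be square-integrable $\R^k$-valued functions on a measure space with measure $\mu$. Suppose that $\Sigma=\int YY^\top d\mu>0$ and that $v$ takes values in a subspace $L$. Then, for $\sigma>0$,
$$
\tr\Big(\Sigma^{-1}\int\big(vY^\top+Yv^\top+\sigma^2vv^\top\big)d\mu\Big)\ge-\sigma^{-2}\dim L .
$$
\end{lemma}

\begin{proof}
Put $y=\Sigma^{-1/2}Y$ and $w=\Sigma^{-1/2}v$, and let $\Pi$ be the orthogonal projection onto $\Sigma^{-1/2}L$. The left side equals $\int(2y^\top w+\sigma^2|w|^2)d\mu$. By \eqref{proj} it is at least $-\sigma^{-2}\int|\Pi y|^2d\mu$. Since $\int yy^\top d\mu=I$, the last integral equals $\tr\Pi=\dim L$.
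\end{proof}

\section{Stabilizability}

We prove the two directions of the test in two propositions, and combine them in Theorem \ref{thm:main}. Note that $\delta$ takes only finitely many values, even when $\cI$ is infinite.

\begin{proposition}\label{prop:obstruction}
If system \eqref{sys} is not stabilizable, then $\delta(U)\ge0$ for some nonzero $U\in\cI$.
\end{proposition}

\begin{proof}
{\it Step 1.} By Lemma \ref{lem:equiv}, $|P_T|\to\infty$. Along a sequence, $P_T/|P_T|$ converges to a matrix $H\ge0$ with $|H|=1$. By \eqref{Nmax} and \eqref{mono}, for all $x$ and $u$,
$$
|x|^2+|u|^2+2x^\top P_T\Big(Ax+\sum_jB_ju_j\Big)+\sum_j\sigma_j^2|B_ju_j|_{P_T}^2\ge0 .
$$
Dividing by $|P_T|$ and passing to the limit, we get
\begin{equation}\label{H}
2x^\top H\Big(Ax+\sum_jB_ju_j\Big)+\sum_j\sigma_j^2|B_ju_j|_H^2\ge0\qquad\text{for all }x,u .
\end{equation}

{\it Step 2.} Taking $u=0$ shows that $HA+A^\top H\ge0$. The quadratic form of this matrix vanishes at any $x\in\ker H$. Hence the matrix annihilates $x$, which means that $HAx=0$. So $\ker H$ is $A$-invariant, and $U=\im H$ is a nonzero element of $\cI$.

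{\it Step 3.} Write $H=ZZ^\top$ with $Z\in\R^{n\times k}$ of rank $k=\dim U$, and use the notation \eqref{quot}. As $y=Z^\top x$ ranges over all of $\R^k$, inequality \eqref{H} becomes
$$
2y^\top\bar Ay+\sum_j\big(2y^\top\bar B_ju_j+\sigma_j^2|\bar B_ju_j|^2\big)\ge0\qquad\text{for all }y,u .
$$
If $\sigma_j=0$, this forces $\bar B_j=0$. Let $\Pi_j$ be the orthogonal projection onto $\im\bar B_j$. Minimizing over $u$ by \eqref{proj} gives
$$
y^\top\bar Ay\ge\sum_jc_j|\Pi_jy|^2,\qquad y\in\R^k .
$$
Summing over an orthonormal basis, we obtain $\tr\bar A\ge\sum_jc_j\rank\bar B_j$. This is the inequality $\delta(U)\ge0$.
\end{proof}

For the converse, suppose that all $\sigma_j>0$, and define for each $A$-invariant subspace $K$
$$
\varepsilon(K)=\tr(A|_K)-\sum_jc_j\dim(K\cap\im B_j).
$$
We have $\tr(A^\top|_{K^\perp})=\tr A-\tr(A|_K)$ and $\dim(B_j^\top K^\perp)=\rank B_j-\dim(K\cap\im B_j)$. Therefore
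\begin{equation}\label{dual}
\delta(K^\perp)=\varepsilon(\R^n)-\varepsilon(K).
\end{equation}

\begin{proposition}\label{prop:span}
Suppose that all $\sigma_j>0$. Let $x_1,\dots,x_N$ be stabilizable states, not all zero. Then they lie in an $A$-invariant subspace $S$ with $\varepsilon(S)<0$.
\end{proposition}

\begin{proof}
Let $(X_i,u^i)$ be a square-integrable state and control pair with $X_i(0)=x_i$. Put
$$
v_{ij}=B_ju^i_j,\qquad \Sigma=\sum_i\E\int_0^\infty X_iX_i^\top dt,\qquad S=\im\Sigma .
$$
Let $y\perp S$. By continuity of paths, $y^\top X_i$ vanishes identically, almost surely. In particular $x_i\in S$. The quadratic variation of $y^\top X_i$ vanishes too, so $y^\top v_{ij}=0$ almost everywhere for every $j$. Its drift then reduces to $y^\top AX_i$, which must vanish, and so $y^\top A\Sigma=0$. It follows that $AS\subseteq S$ and that $v_{ij}\in S\cap\im B_j$ almost everywhere.

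We may now regard all these processes as $S$-valued, and $\Sigma$ as a positive definite operator on $S$. The integrable function $\sum_i\E|X_i(T)|^2$ tends to zero along some sequence $T\to\infty$. Applying It\^o's formula to $X_iX_i^\top$ and passing to the limit along this sequence, we find
$$
-\sum_ix_ix_i^\top=A|_S\,\Sigma+\Sigma\,(A|_S)^\top+\sum_j\sum_i\E\int_0^\infty\big(v_{ij}X_i^\top+X_iv_{ij}^\top+\sigma_j^2v_{ij}v_{ij}^\top\big)dt .
$$
Multiply by $\Sigma^{-1}$ and take the trace. The left side becomes negative. By Lemma \ref{lem:trace}, applied for each $j$, the right side is at least $2\varepsilon(S)$.
\end{proof}

\begin{theorem}[Hautus test]\label{thm:main}
Let $\sigma_1,\dots,\sigma_r\ge0$. These conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item System \eqref{sys} is stabilizable.
\item For every nonzero $U\in\cI$,
\begin{equation}\label{test}
\tr(A^\top|_U)<\sum_{j=1}^rc_j\dim(B_j^\top U).
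\end{equation}
\item Inequality \eqref{test} holds for every nonzero $U\in\cI$ such that all eigenvalues of $A^\top|_U$ have nonnegative real part.
\end{enumerate}
Moreover, the infimum of the numbers $\lambda$ for which some constant feedback achieves $\E|X(t)|^2\le Me^{2\lambda t}|x|^2$, for some $M$ and all $t,x$, is
\begin{equation}\label{rate}
\lambda^*=\max_{U\in\cI,\ U\ne\{0\}}\frac{\delta(U)}{\dim U}.
\end{equation}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i) is Proposition \ref{prop:obstruction}.

(i) $\Rightarrow$ (ii): Let $U\in\cI$ have dimension $k\ge1$. If $\sigma_j=0$ and $B_j^\top U\ne\{0\}$ for some $j$, then \eqref{test} is trivial. Otherwise the noise-free channels have zero input matrices in the quotient system, and we may give them any positive intensity there. Every state of the quotient system is stabilizable. Apply Proposition \ref{prop:span} to that system and to a basis of $\R^k$. Then $S=\R^k$, and the conclusion reads $\tr\bar A<\sum_jc_j\rank\bar B_j$. This is \eqref{test}.

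(ii) $\Leftrightarrow$ (iii): Split $U=U^+\oplus U^-$ according to whether the eigenvalues have nonnegative or negative real part. Then $\delta(U)\le\delta(U^+)+\tr(A^\top|_{U^-})$. Under (iii), both terms are nonpositive, and at least one is negative when $U\ne\{0\}$. The other implication is obvious.

Finally, $(e^{-\lambda t}X,e^{-\lambda t}u)$ solves \eqref{sys} with $A-\lambda I$ in place of $A$. This substitution changes $\delta(U)$ to $\delta(U)-\lambda\dim U$. So the shifted system is stabilizable exactly when $\lambda>\lambda^*$, which proves \eqref{rate}.
\end{proof}

By Lemma \ref{lem:equiv}, failure of \eqref{test} rules out every square-integrable adapted control, including nonlinear and dynamic feedback. When the test holds, a stabilizing feedback is $u_j=\Theta_j(P)X$ with $P=\lim_TP_T$.

\begin{remark}
If all $\sigma_j=0$, condition (iii) is the classical Hautus test. If $A=aI$, every subspace is invariant and \eqref{test} reads
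$$
a\dim U<\sum_jc_j\dim(B_j^\top U).
$$
For $a>0$ this is the strict form of the dimension condition in \cite{BCCT}, with exponents $c_j/a$.
\end{remark}

\begin{remark}
Suppose that the diffusion of channel $j$ is $B_j(G_jX+\sigma_ju_j)$, with $\sigma_j>0$. Taking $u_j+\sigma_j^{-1}G_jX$ as a new control shows that Theorem \ref{thm:main} applies, with $A-\sum_j\sigma_j^{-1}B_jG_j$ in place of $A$.
\end{remark}

We next describe what can be stabilized when the test fails.

\begin{theorem}[Stabilizability decomposition]\label{thm:dec}
Suppose that all $\sigma_j>0$. Among the maximizers of $\delta$ on $\cI$ there is a largest one, $U_*$. A state $x$ is stabilizable if and only if $x\perp U_*$.
\end{theorem}

\begin{proof}
For $A$-invariant subspaces $K,K'$, the dimension formula gives
$$
\varepsilon(K+K')+\varepsilon(K\cap K')\le\varepsilon(K)+\varepsilon(K').
$$
Hence an intersection of minimizers of $\varepsilon$ is a minimizer, and there is a smallest one, $K_*$. By \eqref{dual}, $U_*=K_*^\perp$ is the largest maximizer of $\delta$.

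Restrict each $u_j$ by the condition $B_ju_j\in K_*$. This gives a system of the form \eqref{sys} on $K_*$, whose input ranges are $K_*\cap\im B_j$. By \eqref{dual}, the test for this system requires $\varepsilon(K_*)-\varepsilon(K)<0$ for every proper $A$-invariant subspace $K$ of $K_*$. This holds by the choice of $K_*$. So every $x\in K_*$ is stabilizable.

Suppose now that some $x\notin K_*$ is stabilizable. Its image in the quotient system on $\R^n/K_*$ is a nonzero stabilizable state. Proposition \ref{prop:span} provides an invariant subspace $K/K_*$ of the quotient, where $K\supseteq K_*$, such that
$$
\tr(A|_K)-\tr(A|_{K_*})-\sum_jc_j\big[\dim(K\cap\im B_j)-\dim(K_*\cap\im B_j)\big]<0 .
$$
Thus $\varepsilon(K)<\varepsilon(K_*)$, which is impossible.
\end{proof}

For scalar inputs the test becomes a finite list of inequalities. Let $B_j=b_j\in\R^n$. For $J\subseteq\{1,\dots,r\}$, let $U_J$ be the largest element of $\cI$ that is orthogonal to $b_j$ for all $j\notin J$ and has spectrum in the closed right half-plane. Put $h(J)=\tr(A^\top|_{U_J})$. Thus $h(J)$ is the sum of the real parts of those unstable eigenvalues that cannot be controlled without the channels in $J$.

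\begin{corollary}\label{cor:scalar}
Let all inputs be scalar and all $\sigma_j>0$.
\begin{enumerate}[\rm(i)]
\item System \eqref{sys} is stabilizable if and only if the pair $(A,B)$ is stabilizable and
\begin{equation}\label{region}
\sum_{j\in J}c_j>h(J)\qquad\text{for every nonempty }J\subseteq\{1,\dots,r\}.
\end{equation}
\item Suppose that every pair $(A,b_j)$ is controllable, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$. Then $\lambda^*$ is the unique solution of
$$
\sum_{i=1}^n\max\{\operatorname{Re}\lambda_i-\lambda^*,0\}=\sum_{j=1}^rc_j .
$$
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The pair $(A,B)$ is stabilizable exactly when $U_\emptyset=\{0\}$. If the system is stabilizable, \eqref{test} forces $U_\emptyset=\{0\}$. It also gives \eqref{region} whenever $U_J\ne\{0\}$, and \eqref{region} is trivial when $U_J=\{0\}$. Conversely, let $U$ be as in Theorem \ref{thm:main}(iii), and put $J=\{j:b_j^\top U\ne\{0\}\}$. Then $U\subseteq U_J$. Hence $J\ne\emptyset$ and $\tr(A^\top|_U)\le h(J)<\sum_{j\in J}c_j$, which is \eqref{test}.

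(ii) Here $\dim(b_j^\top U)=1$ for all $j$ and all nonzero $U\in\cI$. So the test for $A-\lambda I$ is equivalent to $\sum_i\max\{\operatorname{Re}\lambda_i-\lambda,0\}<\sum_jc_j$.
\end{proof}

\begin{remark}
Since $U_{J\cap J'}=U_J\cap U_{J'}$ and $U_{J\cup J'}\supseteq U_J+U_{J'}$, the function $h$ is supermodular. By the greedy theorem for polymatroids \cite{Edmonds}, the vertices of the closure of the region \eqref{region} are obtained by ordering the channels and taking the successive increments of $h$. These are the allocations given by a triangular (Wonham) decomposition, as used in \cite{XX,QGC}. The corollary shows that every capacity vector strictly above their convex hull is sufficient, and that no other one is.
\end{remark}

\begin{example}
Let $A=\diag(1,2,3)$, $b_1=(1,1,0)^\top$ and $b_2=(0,1,1)^\top$. The system is stabilizable if and only if
$$
c_1>1,\qquad c_2>3,\qquad c_1+c_2>6 .
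$$
A triangular design assigns the middle mode to one of the two channels, and needs $(c_1,c_2)>(3,3)$ or $(c_1,c_2)>(1,5)$ componentwise. The capacities $(2.1,\,4)$ meet neither requirement, but they pass the test. A single constant feedback therefore shares that mode between the channels.
\end{example}

\section{Discrete-time systems}

In this section we consider
\begin{equation}\label{dsys}
x_{k+1}=Ax_k+\sum_{j=1}^r\gamma_k^jB_ju_k^j,\qquad k\ge0 .
\end{equation}
The real random variables $\gamma_k^j$ are independent, and $\gamma_k^j$ has the law of a variable $\gamma^j$ with nonzero mean and finite positive variance. We take $\gamma^1,\dots,\gamma^r$ independent and put
$$
s_j=\frac{(\E\gamma^j)^2}{\operatorname{Var}\gamma^j}.
$$
The control $u_k$ may depend on the gains before time $k$. The system is \emph{stabilizable} if a constant linear feedback makes $\E|x_k|^2$ decay geometrically for every $x_0$.

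Fix matrices $Q>0$ and $R_0>0$, and define $g(P)$ for $P\ge0$ by
\begin{equation}\label{g}
x^\top g(P)x=|x|_Q^2+\min_u\Big\{|u|_{R_0}^2+\E\Big|Ax+\sum_j\gamma^jB_ju^j\Big|_P^2\Big\}.
\end{equation}
By dynamic programming, $P_k=g^k(0)$ is the value matrix of the $k$-step problem with running cost $|x|_Q^2+|u|_{R_0}^2$. It is nondecreasing in $k$. If the system is stabilizable, $P_k$ is bounded. If $P_k$ is bounded, it converges to a positive definite fixed point of $g$. Such a fixed point is a strict Lyapunov matrix for the minimizing feedback in \eqref{g}. Hence these three properties are equivalent.

\begin{lemma}\label{lem:step}
Let $\bar B_j\in\R^{\ell\times m_j}$, and let $\Pi_j$ be the orthogonal projection onto $\im\bar B_j$. Then, for $y\in\R^\ell$,
$$
\min_u\E\Big|y+\sum_j\gamma^j\bar B_ju^j\Big|^2=y^\top\Big(I+\sum_js_j\Pi_j\Big)^{-1}y .
$$
\end{lemma}

\begin{proof}
With $w_j=(\E\gamma^j)\bar B_ju^j$, we have to minimize $|y+\sum_jw_j|^2+\sum_j|w_j|^2/s_j$ over $w_j\in\im\bar B_j$. Put $z=(I+\sum_js_j\Pi_j)^{-1}y$. The choice $w_j=-s_j\Pi_jz$ gives $y+\sum_jw_j=z$ and satisfies the first-order conditions of this convex problem. The minimum is $|z|^2+\sum_js_j|\Pi_jz|^2=y^\top z$.
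\end{proof}

\begin{proposition}\label{prop:disc}
For $U\in\cI$ write $d_j=\dim(B_j^\top U)$.
\begin{enumerate}[\rm(i)]
\item If system \eqref{dsys} is stabilizable, then for every nonzero $U\in\cI$,
$$
|\det(A^\top|_U)|^2<\prod_{j=1}^r(1+s_j)^{d_j}.
$$
\item System \eqref{dsys} is stabilizable if, for every nonzero $U\in\cI$,
$$
|\det(A^\top|_U)|^2<\prod_{i=1}^{\dim U}\Big(1+\sum_{j:\,d_j\ge i}s_j\Big).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $P=g(P)>0$. Choose $Z$ with $\im Z=U$ and $Z^\top P^{-1}Z=I$, and use the notation \eqref{quot}. We have $|Z^\top x|\le|x|_P$ for all $x$. For $x=P^{-1}Zy$ we have $Z^\top x=y$ and $|x|_P=|y|$. Applying \eqref{g} at this $x$, we get for $y\ne0$
$$
|y|^2>\min_u\E\Big|\bar Ay+\sum_j\gamma^j\bar B_ju^j\Big|^2 .
$$
By Lemma \ref{lem:step}, $I>\bar A^\top(I+\sum_js_j\Pi_j)^{-1}\bar A$. Hence
\begin{equation}\label{detnec}
(\det\bar A)^2<\det\Big(I+\sum_js_j\Pi_j\Big).
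\end{equation}
For $F,G\ge0$ we have
$$
\det(I+F+G)=\det(I+F)\det\big(I+G^{1/2}(I+F)^{-1}G^{1/2}\big)\le\det(I+F)\det(I+G).
$$
So the right side of \eqref{detnec} is at most $\prod_j(1+s_j)^{d_j}$.

(ii) Suppose that the system is not stabilizable, so that $|P_k|\to\infty$. Let $H$ be a limit point of $P_k/|P_k|$. From $P_k\le g(P_k)$ we obtain
\begin{equation}\label{Hd}
|x|_H^2\le\E\Big|Ax+\sum_j\gamma^jB_ju^j\Big|_H^2\qquad\text{for all }x,u .
\end{equation}
Let $K=\ker H$. Taking $u=0$ shows that the preimage $\{x:Ax\in K\}$ is contained in $K$. This preimage has dimension at least $\dim K$, so it equals $K$. Thus $AK\subseteq K$, and $U=\im H$ is a nonzero element of $\cI$.

Write $H=ZZ^\top$ with $Z$ of full column rank. Then \eqref{Hd} and Lemma \ref{lem:step} give $I\le\bar A^\top(I+\sum_js_j\Pi_j)^{-1}\bar A$. Consequently
$$
(\det\bar A)^2\ge\det\Big(I+\sum_js_j\Pi_j\Big).
$$
By Ky Fan's theorem \cite{Bhatia}, the eigenvalues of a sum of symmetric matrices are majorized by the sum of their decreasingly ordered eigenvalue vectors. For $\sum_js_j\Pi_j$, the $i$th entry of that sum is $\sum_{j:\,d_j\ge i}s_j$. Since $\log(1+t)$ is concave, the last determinant is at least the product in (ii). This contradicts the hypothesis.
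\end{proof}

For one channel, of any dimension, the two conditions coincide. In this case we write $B=B_1$, $\gamma=\gamma^1$ and
$$
q=\frac{(\E\gamma)^2}{\E\gamma^2}=\frac{s_1}{1+s_1}\in(0,1).
$$
For a Bernoulli gain, $q$ is the probability that the control packet arrives.

\begin{theorem}\label{thm:disc}
Let $r=1$, $Q>0$ and $R>0$. These conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item System \eqref{dsys} is stabilizable.
\item The modified algebraic Riccati equation
\begin{equation}\label{mare}
P=Q+A^\top PA-q\,A^\top PB(R+B^\top PB)^{-1}B^\top PA
\end{equation}
has a positive definite solution.
\item $|\det(A^\top|_U)|^2(1-q)^{\dim(B^\top U)}<1$ for every nonzero $U\in\cI$.
\end{enumerate}
Suppose in addition that $(A,B)$ is stabilizable in the deterministic discrete-time sense and that $A$ has an eigenvalue of modulus at least one. Then these conditions hold if and only if
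\begin{equation}\label{qc}
q>q_c=1-\min_U\big|\det(A^\top|_U)\big|^{-2/\dim(B^\top U)},
\end{equation}
where the minimum is over the nonzero $U\in\cI$ on which all eigenvalues have modulus at least one.
\end{theorem}

\begin{proof}
With $R_0=(\E\gamma^2)R$, the right side of \eqref{mare} is $g(P)$. So (i) and (ii) are equivalent. Since $1+s_1=(1-q)^{-1}$, Proposition \ref{prop:disc} shows that (i) and (iii) are equivalent.

The inequality in (iii) is automatic if all eigenvalues on $U$ have modulus less than one. Otherwise, removing those eigenvalues from $U$ does not decrease the modulus of the determinant and does not increase $\dim(B^\top U)$. So it suffices to test the subspaces in \eqref{qc}. On them $\dim(B^\top U)\ge1$, by the deterministic Hautus test. Solving for $q$ gives \eqref{qc}.
\end{proof}

If $\rank B=1$, all exponents in \eqref{qc} equal $-2$, and we recover the upper bound in \eqref{oldbounds}. If $\rank B=n$, then $\dim(B^\top U)=\dim U$, and we recover the lower bound. After transposition, \eqref{qc} also evaluates the Riccati upper bound of \cite{Sinopoli} for Kalman filtering with intermittent observations. The threshold of the optimal time-varying filter is a different quantity; see \cite{PS}.

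\begin{example}
Let
$$
A=\diag(2,3,4),\qquad B=\begin{pmatrix}1&0\\0&1\\1&1\end{pmatrix}.
$$
The invariant subspaces are the coordinate subspaces. The largest values of $|\det(A^\top|_U)|^{2/\dim(B^\top U)}$ in dimensions one, two and three are $16$, $12$ and $24$. Hence $q_c=23/24$, whereas \eqref{oldbounds} gives only $15/16\le q_c\le575/576$.
\end{example}

\begin{remark}
For $r\ge2$, neither condition in Proposition \ref{prop:disc} is exact for all systems. If $n=1$ and all $B_j=1$, then \eqref{detnec} shows that the exact condition is $A^2<1+\sum_js_j$, which is (ii). If $A$ is diagonal and the $B_j$ are the coordinate vectors, the system decouples and the exact condition is (i).
\end{remark}

\section{Time-varying systems}

We return to continuous time and assume that all $\sigma_j>0$. Let $(\theta_t)_{t\in\R}$ be a continuous flow on a compact metric space $\cP$, and let $A$ and $B_j$ be continuous matrix functions on $\cP$. For each $p\in\cP$ we consider \eqref{sys} with coefficients $A(\theta_tp)$ and $B_j(\theta_tp)$. This setting includes periodic and almost periodic systems. It also includes all bounded uniformly continuous coefficients, by passing to their hull, and linearizations of nonlinear systems along a compact invariant set. Necessary conditions in terms of Lyapunov exponents were obtained for related discrete-time problems in \cite{DV}.

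\begin{definition}
The family is \emph{uniformly stabilizable} if there is a bounded Borel matrix function $\Theta$ on $\cP$ such that the feedback $u(t)=\Theta(\theta_tp)X(t)$ gives \eqref{decay}, with $M$ and $\eta$ independent of $p$.
\end{definition}

Let $\Phi(t)=\Phi(t,p)$ solve $\dot\Phi=A(\theta_tp)\Phi$, $\Phi(0)=I$. Given any nonzero subspace $U$, choose a matrix $Z$ whose columns form an orthonormal basis of $U$. Put $Z(t)=\Phi(t)^{-\top}Z$ and $U(t)=\im Z(t)$, and define
$$
\Delta(t;p,U)=-\frac12\log\det\big(Z(t)^\top Z(t)\big)-\sum_jc_j\int_0^t\dim\big(B_j(\theta_sp)^\top U(s)\big)\,ds .
$$
For constant coefficients and $U\in\cI$, this equals $t\,\delta(U)$.

\begin{theorem}\label{thm:tv}
These conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item The family is uniformly stabilizable.
\item There are $M',\eta'>0$ such that $\Delta(t;p,U)\le M'-\eta't$ for all $t\ge0$, $p\in\cP$ and $U\ne\{0\}$.
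\item $\inf_{t\ge0}\Delta(t;p,U)=-\infty$ for every $p\in\cP$ and every $U\ne\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Let $X_1,\dots,X_n$ be the closed-loop solutions starting from the coordinate vectors, with controls $u^1,\dots,u^n$. Put $Y_i=Z(t)^\top X_i$. Since $\dot Z=-A^\top Z$,
$$
dY_i=\sum_jv_{ij}\,(dt+\sigma_jdW_j),\qquad v_{ij}=Z(t)^\top B_ju_j^i .
$$
The matrix $\Sigma(t)=\sum_i\E[Y_iY_i^\top]$ satisfies $\Sigma(0)=I$. It is positive definite, because the closed-loop fundamental matrix is almost surely invertible. It\^o's formula and Lemma \ref{lem:trace} give, for almost every $t$,
$$
\frac d{dt}\log\det\Sigma(t)\ge-2\sum_jc_j\dim\big(B_j^\top U(t)\big).
$$
On the other hand, \eqref{decay} gives $\Sigma(t)\le nMe^{-2\eta t}Z(t)^\top Z(t)$. Together these yield $2\Delta(t;p,U)\le(\log(nM)-2\eta t)\dim U$, and (ii) follows.

\medskip
(ii) $\Rightarrow$ (iii) is clear.

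\medskip
(iii) $\Rightarrow$ (i): Let $P_T(p)$ be the value matrix of Lemma \ref{lem:LQ} at time $0$ for the horizon $T$. It is continuous in $p$ and nondecreasing in $T$. The function $t\mapsto P_{T-t}(\theta_tp)$ solves the Riccati equation on $[0,T]$. Put $\rho_T=\max_p|P_T(p)|$.

{\it Step 1.} Suppose that $\rho_T$ is bounded. Then $P(p)=\lim_TP_T(p)$ is a bounded Borel function. By bounded convergence, $t\mapsto P(\theta_tp)$ solves the Riccati equation on $[0,\infty)$. Also $P\ge P_1\ge\alpha I$ for some $\alpha>0$, since $P_1$ is continuous and positive definite on $\cP$. As in Lemma \ref{lem:equiv}, the feedback $\Theta_j(P)$ gives $\frac d{dt}\E|X|_P^2\le-\E|X|^2$, and (i) follows. It remains to show that $\rho_T\to\infty$ contradicts (iii).

{\it Step 2.} Assume that $\rho_T\to\infty$, and choose $p_T$ with $|P_T(p_T)|=\rho_T$. For $0\le t\le T$, using the coefficients at $\theta_tp_T$, set
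$$
H_T(t)=\rho_T^{-1}P_{T-t}(\theta_tp_T),\qquad N_{j,T}(t)=\rho_T^{-1}\cN_j\big(P_{T-t}(\theta_tp_T)\big).
$$
Then $|H_T(t)|\le1=|H_T(0)|$, and
$$
-\dot H_T=H_TA+A^\top H_T+\rho_T^{-1}I-\sum_jN_{j,T}.
$$
By \eqref{Nmax} and \eqref{proj}, $0\le N_{j,T}\le2c_jH_T$. Hence the functions $H_T$ are uniformly Lipschitz. Along a sequence $T\to\infty$, we have $p_T\to p$, $H_T\to H$ locally uniformly, and $N_{j,T}\to N_j$ weakly-$*$ on bounded intervals. With the coefficients at $\theta_tp$, the limit satisfies $H\ge0$, $|H(t)|\le1=|H(0)|$ and
\begin{equation}\label{Hlim}
-\dot H=HA+A^\top H-\sum_jN_j,\qquad 0\le N_j\le2c_jH\qquad\text{a.e. on }[0,\infty).
\end{equation}
We also pass to the limit in \eqref{Nmax}, for $(x,v)$ in a countable dense set. This shows that for almost every $t$ and all $x,v$,
$$
x^\top N_jx\ge-2x^\top HB_jv-\sigma_j^2|B_jv|_H^2 .
$$
Let $\Pi_j(t)$ be the orthogonal projection onto $\im(H^{1/2}B_j)$. Maximizing over $v$ by \eqref{proj}, we obtain
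\begin{equation}\label{Nlow}
N_j\ge2c_jH^{1/2}\Pi_jH^{1/2}\qquad\text{a.e.}
\end{equation}

{\it Step 3.} Put $G=\Phi^\top H\Phi$ and $\kappa=2\sum_jc_j$. By \eqref{Hlim}, $\dot G=\sum_j\Phi^\top N_j\Phi$, so $0\le\dot G\le\kappa G$. Hence $G(0)\le G(t)\le e^{\kappa t}G(0)$, and $G(t)$ has the constant image $U=\im H(0)\ne\{0\}$. With $Z$ associated with this $U$, put $F=Z^\top GZ>0$. Then
$$
H(t)=Z(t)F(t)Z(t)^\top,\qquad \im H(t)=U(t).
$$
Let $\Gamma=Z^\top\Phi^\top H^{1/2}$, so that $\Gamma\Gamma^\top=F$. The matrix $\Gamma^\top F^{-1}\Gamma$ is the orthogonal projection onto $\im\Gamma^\top$. This space equals $\im H^{1/2}$ by comparison of dimensions, so it contains $\im\Pi_j$. By \eqref{Nlow},
$$
\frac d{dt}\log\det F\ge2\sum_jc_j\tr\big(F^{-1}\Gamma\Pi_j\Gamma^\top\big)=2\sum_jc_j\tr\Pi_j=2\sum_jc_j\dim\big(B_j^\top U(t)\big).
$$
Finally, $\det F(t)\det(Z(t)^\top Z(t))$ is the product of the nonzero eigenvalues of $H(t)$, and is therefore at most one. Integrating the last inequality gives
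$$
2\Delta(t;p,U)\ge\log\det F(0)\qquad\text{for all }t\ge0 .
$$
This contradicts (iii).
\end{proof}

As in Corollary \ref{cor:scalar}(ii), a controllability assumption leaves a single inequality. Let $a(t)$ be the logarithm of the largest product of the first $k$ singular values of $\Phi(t,p)$, over all $p\in\cP$ and $1\le k\le n$. This function is continuous and subadditive, so the limit $h_\Phi=\lim_{t\to\infty}a(t)/t$ exists. It is the maximal exponential growth rate of volumes of all dimensions.

\begin{corollary}
Let all inputs be scalar, $B_j=b_j$. Suppose that for every $p$, every $j$ and every nonzero solution of $\dot y=-A(\theta_tp)^\top y$, we have $b_j(\theta_tp)^\top y(t)\ne0$ for almost every $t\ge0$. Then the family is uniformly stabilizable if and only if $\sum_jc_j>h_\Phi$.
\end{corollary}

\begin{proof}
All the dimensions in the definition of $\Delta$ equal one almost everywhere. The maximum of $\det(Z(t)^\top Z(t))^{-1/2}$ over $k$-dimensional subspaces $U$ is the product of the $k$ largest singular values of $\Phi(t,p)$. Hence $\sup_{p,U}\Delta(t;p,U)=a(t)-t\sum_jc_j$. Condition (ii) of Theorem \ref{thm:tv} is therefore equivalent to $h_\Phi<\sum_jc_j$.
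\end{proof}

\end{document}
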